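\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A stronger lower bound for the polynomial\\ Jacobsthal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(y)$ be the product of the primes up to $y$, and let $j_f(P(y))$ be the greatest $m$ such that some sequence $x+f(1),\dots,x+f(m)$ has no term coprime to $P(y)$. For every $f\in\mathbb Z[x]$ of degree at least $2$ and every rational $c$ we show that
\[
j_f(P(y))\gg y\,\frac{(\ln y)^{\ell+M(f)}}{(\ln\ln y)^{\ell+1}}\left(\frac{\ln\ln\ln y}{\ln\ln y}\right)^{M(f)-h}.
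\]
Here $\ell$ and $h$ count the distinct linear and non-linear irreducible factors of $f-c$, and $M(f)\geq \ell+h$ is the mean size of the largest fibre of $f$ modulo a prime. For integer $c$ this exceeds the bound of Kalmynin and Konyagin by the factor $\ln y\,(\ln\ln y)^{M(f)-\ell-h-1}$. For some polynomials a non-integer $c$ doubles their exponent of $\ln y$.
\end{abstract}

\section{Introduction and main results}

For a natural number $N$, denote by $j(N)$ the greatest number of consecutive integers each of which has a common factor with $N$. The case
\[
N=P(y)=\prod_{p\leq y}p
\]
of this function of Jacobsthal is the classical source of long gaps between primes. Rankin \cite{Ra} proved that $j(P(y))\gg y\ln y\ln\ln\ln y/(\ln\ln y)^2$, and Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} gained a factor $\ln\ln y$. The strongest bound known to us,
\[
j(P(y))\gg \frac{y\ln y}{\ln\ln\ln y},
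\]
comes from the tilted sieve of GPT-5.6 Sol; see Freiberg's account \cite{Fr}. The later progress on prime gaps in \cite{OAI} uses primes larger than $y$ and gives no new bound for $j(P(y))$. Maier and Pomerance \cite{MP} conjectured that $j(P(y))=y(\ln y)^{2+o(1)}$.

Kalmynin and Konyagin \cite{KK} replaced consecutive integers by consecutive values of a non-constant polynomial $f\in\mathbb Z[x]$. Their function is
\[
j_f(N)=\sup\{m:\text{ there is }x\in\mathbb N\text{ with }(x+f(i),N)>1\text{ for }1\leq i\leq m\}.
\]
It is finite unless $f$ takes only one value modulo some prime factor of $N$. Bounds for it involve the following quantity.

\begin{definition}
For a prime $p$, let $M_p(f)$ be the largest number of preimages of a non-zero element under $f:\mathbb F_p\to\mathbb F_p$. The number $M(f)$ is determined by the relation
\begin{equation}\label{eq:M}
\sum_{p\leq X}\frac{M_p(f)}{p}=M(f)\ln\ln X+O(1)\qquad(X\geq3).
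\end{equation}
\end{definition}

By \cite[Theorems 2 and 3]{KK}, such a number always exists. It equals $d$ for a generic polynomial of degree $d$, and for $x^d$ it equals the number of divisors $\tau(d)$. The main result of that paper is the following.

\begin{theoremm}[\cite{KK}]
If $f$ has $\ell_f$ distinct linear and $h_f$ distinct non-linear irreducible factors, then for $y\geq19$
\begin{equation}\label{eq:KK}
j_f(P(y))\gg y(\ln y)^{\ell_f+M(f)-1}\left(\frac{\ln\ln\ln y}{(\ln\ln y)^2}\right)^{M(f)-h_f}.
\end{equation}
\end{theoremm}

One may also apply \eqref{eq:KK} to $f-c$ for any integer $c$, since this does not change $j_f$. We improve the bound for every non-linear polynomial.

\begin{theorem}\label{thm:main}
Let $f\in\mathbb Z[x]$ have degree at least $2$ and let $c\in\mathbb Q$. Suppose that $f-c$ has $\ell$ distinct linear and $h$ distinct non-linear irreducible factors over $\mathbb Q$. Then for $y\geq19$
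\[
j_f(P(y))\gg_{f,c} y\,\frac{(\ln y)^{\ell+M(f)}}{(\ln\ln y)^{\ell+1}}\left(\frac{\ln\ln\ln y}{\ln\ln y}\right)^{M(f)-h}.
\]
\end{theorem}

\begin{remark}
For integer $c$ the ratio of our bound to \eqref{eq:KK} is
\[
\ln y\,(\ln\ln y)^{M(f)-\ell-h-1},
\]
and $M(f)\geq\ell+h$ by Lemma \ref{lem:fibres} below. A typical polynomial of degree $d\geq3$ with $f(0)=0$ has $\ell_f=h_f=1$ and $M(f)=d$, so the gain is $\ln y\,(\ln\ln y)^{d-3}$. A non-integer $c$ can give much more. For every odd $d\geq3$ we exhibit in Section 4 a polynomial of degree $d$ for which no integer shift makes \eqref{eq:KK} larger than $y(\ln y)^{d+o(1)}$, while Theorem \ref{thm:main} gives $y(\ln y)^{2d-o(1)}$.
\end{remark}

Apart from allowing rational $c$, our construction differs from that of \cite{KK} at both ends of the range of primes. In \cite{KK} the smallest primes are spent on the roots of $f$, in order to make the linear factors prime or smooth. We spend them on the largest fibres instead and allow the linear factors to have small cofactors. This gains $(\ln\ln y)^{M(f)-\ell-h}$. At the other end, each prime in $(y/2,y]$ removes one number in \cite{KK}. The next theorem lets these primes remove about $\ln y/\ln\ln y$ numbers each. It requires no arithmetic information about the set to be covered.

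\begin{theorem}\label{thm:cover}
Let $f\in\mathbb Z[x]$ have degree $d\geq2$ and let $y$ be large in terms of $f$. Suppose that
\[
z_0=(\ln y)^{2d+10},\qquad \exp\big((\ln y)^{3/4}\big)\leq z_1\leq y^{1/4},\qquad
\sigma=\prod_{z_0<p\leq z_1}\left(1-\frac{M_p(f)}p\right).
\]
Let $V$ be a set of positive integers not exceeding $y(\ln y)^{2d}$ such that
\[
\sigma|V|\leq\frac{y}{10^4(d+9)\ln\ln y}.
\]
Then there are residues $x_p \bmod p$, for the primes $p\in(z_0,z_1]\cup(y/2,y]$, such that every $i\in V$ satisfies at least one of the congruences $x_p+f(i)\equiv0\pmod p$.
\end{theorem}

The proof builds on several earlier ideas. A random sieve followed by a hypergraph covering argument is the scheme of \cite{FGKMT}. Residue classes that survive a random sieve unusually well are exploited by Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT}. The tilted sieve cuts residue classes into blocks and uses those that survive entirely (see \cite{Fr}). Our covering lemma is a version of the R\"odl nibble \cite{Ro}. Nibbles with growing edge size appear in \cite{ABKV} and \cite{FGKMT}, and we prove the form we need in full.

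We do not prove Theorem \ref{thm:main} for $f(x)=x$, where it would give the lower bound in the Maier--Pomerance conjecture, and we prove no matching upper bound. The limits of the method are discussed in Remark \ref{rem:limits}.

Section 2 deduces Theorem \ref{thm:main} from Theorem \ref{thm:cover}, Section 3 proves Theorem \ref{thm:cover}, and Section 4 contains examples and an application to composite values.

\section{Proof of the main theorem}

From now on $f$ and $c$ are fixed, $d=\deg f\geq2$ and $y$ is large. Implied constants may depend on $f$ and $c$. We write $L=\ln y$, $M=M(f)$ and $M_p=M_p(f)$. Once residues $x_p$ have been assigned to some primes, we call $i$ \emph{sifted} if $x_p+f(i)\equiv0\pmod p$ for one of them. If the primes $p\leq y$ sift all $i\leq m$, then $j_f(P(y))\geq m$ by the Chinese remainder theorem.

The first two lemmas are standard.

\begin{lemma}\label{lem:sieve}
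Let $2\leq z\leq X$. For each prime $p\leq z$ let $\Omega_p$ be a set of at most $\min(\kappa,p-1)$ residues modulo $p$. The number of positive integers $n\leq X$ with $n\bmod p\notin\Omega_p$ for all $p\leq z$ is
\[
\ll_\kappa X\exp\Big(-\sum_{p\leq z}\frac{|\Omega_p|}p\Big).
\]
\end{lemma}
\begin{proof}
See \cite[Theorem 2.2]{HR} or \cite[Corollary 1]{KK}.
\end{proof}

\begin{lemma}\label{lem:standard}
\begin{itemize}
\item[i)] If $G\in\mathbb Z[x]$ is non-constant and irreducible, and $r_p(G)$ is the number of its roots modulo $p$, then $\sum_{p\leq X}r_p(G)/p=\ln\ln X+O_G(1)$.
\item[ii)] Let $\Psi(X,z)$ be the number of $z$-smooth positive integers up to $X$. If $z\geq(\ln X)^2$ and $u=\ln X/\ln z\to\infty$, then $\Psi(X,z)=Xu^{-(1+o(1))u}$.
\end{itemize}
\end{lemma}
\begin{proof}
For the first part see \cite[Lemma 2]{KK}, and for the second see \cite{CEP}.
\end{proof}

Let $F_1,\dots,F_\ell$ be the distinct linear and $G_1,\dots,G_h$ the distinct non-linear irreducible factors of $f-c$, normalized to be primitive polynomials in $\mathbb Z[x]$. For large $p$ the residue $c\bmod p$ is defined, each $F_j$ has exactly one root modulo $p$, and no two of the factors have a common root. The solutions of $f(t)\equiv c\pmod p$ are then exactly the roots of these factors, and their number is
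\begin{equation}\label{eq:fibre}
\ell+r_p(G_1)+\dots+r_p(G_h).
\end{equation}

\begin{lemma}\label{lem:fibres}
For large $p$, no element of $\mathbb F_p$ has more than $M_p$ preimages under $f$, and the set $A_p$ of elements with exactly $M_p$ preimages satisfies $|A_p|\geq p/(2\cdot d!)$. Moreover,
\[
\max(2,\ell+h)\leq M\leq d.
\]
\end{lemma}
\begin{proof}
We use a result of Birch and Swinnerton-Dyer \cite{BSD}, in the form given in \cite[Lemma 3]{KK}. For large $p$ and $n\leq d$, the number of $n$-tuples of distinct elements of $\mathbb F_p$ with $f(t_1)=\dots=f(t_n)$ is either zero or $m_np+O(\sqrt p)$, where $m_n$ is a positive integer.

Let $n\leq d$ be the largest size of a fibre, the fibre over $0$ included. A fibre of size $n$ contributes $n!$ tuples and the other fibres contribute none. Hence there are at least $p/(2\cdot d!)$ fibres of size $n$. One of them lies over a non-zero element, so $n=M_p$.

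In particular, the number \eqref{eq:fibre} is at most $M_p$, and $M_p\leq d$. By \eqref{eq:M} and Lemma \ref{lem:standard} we get $\ell+h\leq M\leq d$. This holds for every rational $c$. If $c=f(r)$, where $r\in\mathbb Z$ and $f'(r)\neq0$, then $\ell+h\geq2$. Hence $M\geq2$.
\end{proof}

Let $z_0$ and $\sigma$ be as in Theorem \ref{thm:cover}, with
\begin{equation}\label{eq:z1}
z_1=\exp\left(\frac{L\ln\ln L}{(2d+4)\ln L}\right),
\end{equation}
and put
\[
W(y)=\frac{(\ln y)^{\ell+M}}{(\ln\ln y)^{\ell}}\left(\frac{\ln\ln\ln y}{\ln\ln y}\right)^{M-h}.
\]
Lemma \ref{lem:fibres} gives $L^{2-o(1)}\leq W(y)\leq L^{2d}$. We first assign the primes that Theorem \ref{thm:cover} does not use.

\begin{lemma}\label{lem:V}
Let $y\leq m\leq yL^{2d}$. The residues $x_p$ for $p\leq z_0$ and $z_1<p\leq y/2$ can be chosen so that the set $V$ of unsifted $i\leq m$ satisfies
\[
\sigma|V|\ll\frac m{W(y)}+\frac y{L^2}.
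\]
\end{lemma}
\begin{proof}
Fix $p_0\geq4\cdot d!$ so large that Lemma \ref{lem:fibres} and the remarks preceding it apply to all $p>p_0$. For $z_1<p\leq y/2$ take $x_p\equiv-c$. For $p_0<p\leq z_0$ choose $a_p\in A_p$ with $a_p\not\equiv c$ and take $x_p\equiv-a_p$. For $p\leq p_0$ the choice is arbitrary.

For $i\leq m$ we have $|F_j(i)|\leq yL^{2d+1}/2$. Apply Lemma \ref{lem:standard} with $X=yL^{2d+1}$ and $z=z_1$. Here $u\ln u\sim(2d+4)\ln L$, so $\Psi(X,z_1)=yL^{-3+o(1)}$. Thus there are $O(y/L^2)$ values of $i$ for which some $|F_j(i)|$ is zero or $z_1$-smooth.

Let $i$ be any other element of $V$. Each $F_j(i)$ has a prime factor greater than $z_1$. This factor exceeds $y/2$, because $i$ is unsifted. Therefore
\begin{equation}\label{eq:sP}
|F_j(i)|=s_jP_j,\qquad s_j\leq L^{2d+1},\qquad P_j>y/2\text{ prime}\qquad(1\leq j\leq\ell).
\end{equation}
Fix a tuple $(s_1,\dots,s_\ell)$ that occurs. Let $s$ be its product and $s^*$ its least common multiple; both are $1$ if $\ell=0$. For $j\neq j'$ the number $(s_j,s_{j'})$ divides the resultant of $F_j$ and $F_{j'}$, so $s^*\gg s$. Since the $F_j$ are primitive, the conditions $s_j\mid F_j(i)$ define a single class modulo $s^*$. We can thus write $i=i_0+s^*n$, with $i_0$ fixed and $1\leq n\leq m/s^*+1$.

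Let $p_0<p\leq\sqrt y$ and $p\nmid s$. By \eqref{eq:sP}, the residue $i\bmod p$ is not a root of any $F_j$. If $p\leq z_0$, it also avoids the $M_p$ preimages of $a_p$. If $p>z_1$, it also avoids the roots of the $G_j$. These sets of residues are disjoint, since $a_p\not\equiv c$. Hence $n$ avoids
\[
g(p)=\ell+M_p\mathbf 1_{p\leq z_0}+\mathbf 1_{p>z_1}\sum_{j\leq h}r_p(G_j)\leq2d
\]
classes modulo $p$. By Mertens' theorem, \eqref{eq:M} and Lemma \ref{lem:standard},
\[
\sum_{p_0<p\leq\sqrt y}\frac{g(p)}p=\ell\ln L+M\ln\ln z_0+h\ln\frac L{\ln z_1}+O(1).
\]
The primes dividing $s$ contribute at most $2d\sum_j\ln(s_j/\varphi(s_j))$ to this sum. As $m/s^*\geq\sqrt y$, Lemma \ref{lem:sieve} shows that the number of $i$ belonging to our tuple is
\[
\ll\frac m{L^\ell(\ln z_0)^M}\left(\frac{\ln z_1}L\right)^h\prod_{j\leq\ell}\frac1{s_j}\left(\frac{s_j}{\varphi(s_j)}\right)^{2d}.
\]
To sum over the tuples, note that
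\[
\sum_{t\leq L^{2d+1}}\frac1t\left(\frac t{\varphi(t)}\right)^{2d}\leq\prod_{p\leq L^{2d+1}}\left(1+\frac1p+O\Big(\frac1{p^2}\Big)\right)\ll\ln L.
\]
Finally, $\sigma\ll(\ln z_0/\ln z_1)^M$ by \eqref{eq:M}. The powers of $\ln z_0$ cancel, and we obtain
\[
\sigma|V|\ll m\,\frac{(\ln L)^\ell}{L^{\ell+M}}\left(\frac L{\ln z_1}\right)^{M-h}+\frac y{L^2}\ll\frac m{W(y)}+\frac y{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $j_f(P(y))\geq1$, we may assume that $y$ is large. Put
\[
m=\left\lfloor\frac{yW(y)}{B\ln\ln y}\right\rfloor,
\]
where $B\geq1$ is a constant. Then $y\leq m\leq yL^{2d}$, and Lemma \ref{lem:V} leaves a set $V$ with
\[
\sigma|V|\ll\frac y{B\ln\ln y}+\frac y{L^2},
\]
the implied constant being independent of $B$. For large $B$ this set satisfies the hypothesis of Theorem \ref{thm:cover}. It can therefore be sifted by the primes in $(z_0,z_1]\cup(y/2,y]$, none of which has been used. Hence $j_f(P(y))\geq m$.
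\end{proof}

\section{Covering by blocks}

This section proves Theorem \ref{thm:cover}, so $z_1$ is now any number in the range allowed there. By \eqref{eq:M} we have $\sigma\asymp(\ln z_0/\ln z_1)^M$. Since $2\leq M\leq d$, it follows that
\begin{equation}\label{eq:sigma}
\sigma\geq L^{-d},\qquad\sigma=o(1/L).
\end{equation}
We shall cut the residue classes of $V$ modulo large primes into blocks of $k$ elements, where $k$ is a small multiple of $L/\ln L$. A block survives a random sieve entirely with probability about $\sigma^k\geq y^{-1/2}$. This leaves enough blocks to cover almost all the surviving numbers with one block per prime.

For $z_0<p\leq z_1$, choose $-x_p$ uniformly at random from $A_p$, independently for different $p$. Let $\sigma(i)$ be the probability that these primes do not sift $i$.

\begin{lemma}\label{lem:random}
There is a set $E$ of $O(y/L^2)$ integers with the following properties. Every positive integer $i\leq yL^{2d}$ outside $E$ satisfies $\sigma(i)\leq2\sigma$. For every set $U$ of at most $L$ such integers,
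\[
\PP(\text{no element of $U$ is sifted})=(1+O(L^{-6}))\prod_{i\in U}\sigma(i).
\]
\end{lemma}
\begin{proof}
In this proof $p$ and $p'$ run over the primes in $(z_0,z_1]$. The probability that $p$ sifts $i$ is
\[
\theta_p(i)=\frac{\mathbf 1_{f(i)\bmod p\,\in A_p}}{|A_p|}\ll\frac1p.
\]
This function of $i$ has period $p$ and mean value $M_p/p$. Put $\Delta(i)=\sum_p(\theta_p(i)-M_p/p)$. For $p\neq p'$, the product of the corresponding terms is $O(1/(pp'))$ and has mean zero modulo $pp'$, so its sum over any interval is $O(1)$. Hence
\[
\sum_{i\leq yL^{2d}}\Delta(i)^2\ll\frac{yL^{2d}}{z_0}+z_1^2\ll\frac y{L^2}.
\]
Let $E$ consist of the $i\leq yL^{2d}$ with $|\Delta(i)|>1/2$, together with a bounded initial segment beyond which $f$ is strictly monotone. For $i\notin E$,
\[
\sigma(i)=\prod_p(1-\theta_p(i))\leq\exp\Big(\frac12-\sum_p\frac{M_p}p\Big)=(e^{1/2}+o(1))\sigma\leq2\sigma.
\]

Now let $\theta_p(U)\ll L/p$ be the probability that $p$ sifts some element of $U$. If the values $f(i)$, $i\in U$, are distinct modulo $p$, then $\theta_p(U)=\sum_{i\in U}\theta_p(i)$, and so
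\[
\ln(1-\theta_p(U))-\sum_{i\in U}\ln(1-\theta_p(i))\ll\frac{L^2}{p^2}.
\]
Any other $p$ divides one of at most $L^2$ non-zero differences $f(i)-f(i')$, each of size $y^{O(1)}$. There are $O(L^3)$ such primes, and for each of them the left side is $O(L/z_0)$. Summing over all $p$ gives a total error $O(L^4/z_0)=O(L^{-6})$.
\end{proof}

The next two lemmas are combinatorial, and their implied constants are absolute. Fix a positive integer $k$.

\begin{definition}
Let $V$ and $Q$ be finite sets and let $D,T>0$. A $(D,T)$-system on $V$ with colours $Q$ assigns to each $q\in Q$ a family of non-empty subsets of $V$, called the blocks of colour $q$, so that
\begin{itemize}
\item[i)] every block has at most $k$ points;
\item[ii)] there are at most $T$ blocks of each colour, and they are pairwise disjoint;
\item[iii)] two blocks of different colours have at most one common point;
\item[iv)] every point of $V$ lies in at least $D$ blocks.
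\end{itemize}
Blocks of different colours are counted as different even if they coincide as sets. A system refines another one if each of its blocks lies in a block of the same colour of the other.
\end{definition}

Counting incidences between points and blocks gives
\begin{equation}\label{eq:count}
|V|\leq k|Q|T/D.
\end{equation}
We first show that passing to a nearly independent random subset of density $\rho$ multiplies the ratio $D/T$ by $1/(8\rho)$.

\begin{lemma}\label{lem:restrict}
Let $0<\delta,\rho\leq1$. Consider a $(D,T)$-system on $V$ with colours $Q$ such that $\min(D,T)\rho^k\geq1/\delta$. Let $S$ be a random subset of $V$ satisfying
\begin{equation}\label{eq:indep}
\big|\PP(U\subset S)-\rho^{|U|}\big|\leq\delta\rho^{|U|}\qquad(U\subset V,\ |U|\leq2k).
\end{equation}
Then for some outcome there is a set $V'\subset S$ with
\[
|S\setminus V'|\leq64\,\delta k|Q|\rho T/D
\]
that carries a $(D\rho^{k-1}/4,\,2T\rho^k)$-system refining the given one.
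\end{lemma}
\begin{proof}
For each block $e$ toss an independent coin with success probability $\rho^{k-|e|}$. Call $e$ \emph{live} if its coin succeeds and $e\subset S$. Up to a factor in $[1-\delta,1+\delta]$, a block is live with probability $\rho^k$, two disjoint blocks are both live with probability $\rho^{2k}$, and two different blocks with a common point are both live with probability $\rho^{2k-1}$. Put $\mu=T\rho^k$ and $\lambda=D\rho^{k-1}$. Both are at least $1/\delta$.

Suppose that colour $q$ has $T_q$ blocks, of which $Z_q$ are live, and let $\mu_q=T_q\rho^k\leq\mu$. Then
\[
\E(Z_q-\mu_q)^2\leq(1+\delta)(\mu_q+\mu_q^2)-2(1-\delta)\mu_q^2+\mu_q^2\leq5\delta\mu^2.
\]
Call $q$ \emph{overfull} if $Z_q>2\mu$. In that case $Z_q-\mu_q\geq\max(Z_q/2,\mu)$, so $Z_q\leq2(Z_q-\mu_q)^2/\mu$. The expected number of live blocks of overfull colours is therefore at most $10\delta\mu|Q|$. Let $V_1$ be the set of points lying in more than $\lambda/4$ such blocks. Then
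\[
\E|V_1|\leq\frac{10\delta\mu|Q|k}{\lambda/4}=40\,\delta k|Q|\rho T/D.
\]

Suppose next that a point $v$ lies in $D_v$ blocks, of which $Y_v$ are live, and let $\lambda_v=D_v\rho^{k-1}\geq\lambda$. Since $Y_v=0$ when $v\notin S$,
\begin{align*}
\E(Y_v-\lambda_v\mathbf 1_{v\in S})^2
&\leq(1+\delta)\rho(\lambda_v+\lambda_v^2)-2(1-\delta)\rho\lambda_v^2+(1+\delta)\rho\lambda_v^2\\
&\leq6\delta\rho\lambda_v^2.
\end{align*}
Let $V_2$ be the set of $v\in S$ with $Y_v<\lambda/2$. Markov's inequality gives $\PP(v\in V_2)\leq24\delta\rho$, and so $\E|V_2|\leq24\,\delta k|Q|\rho T/D$ by \eqref{eq:count}.

Fix an outcome for which $|V_1|+|V_2|$ does not exceed its expectation, and put $V'=S\setminus(V_1\cup V_2)$. As new blocks take the non-empty sets $e\cap V'$, where $e$ is live and its colour is not overfull. Each colour has at most $2\mu$ of them, and each point of $V'$ lies in at least $\lambda/2-\lambda/4$ of them.
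\end{proof}

\begin{lemma}\label{lem:nibble}
Let $k$ be sufficiently large and $T\geq k^{9k}$. In any $(16T,T)$-system with colours $Q$ one can select at most one block of each colour so that at most $|Q|$ points remain uncovered.
\end{lemma}
\begin{proof}
We describe one round of the selection, assuming only that $T\geq k^4e^{5k}$. Let $V$ be the set of points.

Put each colour into $Q_1$ or $Q_2$ by tossing a fair coin. Consider a point lying in $D_v\geq16T$ blocks. By Chebyshev's inequality, the probability that one of the two parts contains fewer than $4T$ of its colours is at most $4/D_v\leq1/(4T)$. Fix a partition for which at most $|V|/(4T)$ points have this defect, and discard these points. By \eqref{eq:count}, there are at most $|Q|/64$ of them. Each part now gives a $(4T,T)$-system on the set $V_0$ of remaining points. We name the parts so that $|Q_2|\leq|Q|/2$.

Remove points from the blocks with colours in $Q_1$ until every point of $V_0$ lies in exactly $n=\lceil4T\rceil$ of them. Independently for each $q\in Q_1$, select at most one block of colour $q$, each block having probability $1/T$. Let $S$ be the set of points of $V_0$ outside the selected blocks, and put
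\[
\rho=(1-1/T)^n\in[e^{-5},e^{-4}].
\]
Take $U\subset V_0$ with $|U|\leq2k$, and let $n_q\leq2k$ be the number of blocks of colour $q\in Q_1$ that meet $U$. Two points lie together in at most one block, so
\[
n|U|-\binom{|U|}2\leq\sum_{q\in Q_1}n_q\leq n|U|,\qquad\sum_{q\in Q_1}n_q^2\ll k^2T.
\]
Consequently,
\begin{align*}
\ln\PP(U\subset S)&=\sum_{q\in Q_1}\ln\Big(1-\frac{n_q}T\Big)
=\sum_{q\in Q_1}\left(n_q\ln\Big(1-\frac1T\Big)+O\Big(\frac{n_q^2}{T^2}\Big)\right)\\
&=|U|\ln\rho+O(k^2/T).
\end{align*}
Thus \eqref{eq:indep} holds with $\delta=1/k$, and also $T\rho^k\geq k$. Apply Lemma \ref{lem:restrict} to the $(4T,T)$-system with colours $Q_2$, and fix the selection that it provides. After we discard at most $16\rho|Q_2|\leq8e^{-4}|Q|$ points, the rest of $S$ carries a $(T\rho^{k-1},T')$-system with $T'=2T\rho^k$. Here $T\rho^{k-1}=T'/(2\rho)\geq16T'$.

So one round discards at most $(1/64+8e^{-4})|Q|\leq|Q|/4$ points. The points that are neither covered nor discarded carry a $(16T',T')$-system with $T'\geq Te^{-5k}$. This system refines the old one and has at most $|Q|/2$ colours, all of them unused.

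We perform $J=\lceil\ln k/\ln2\rceil$ rounds. This is possible because, for large $k$ and $j<J$,
\[
k^{9k}e^{-5kj}\geq k^{(9-5/\ln2)k}\geq k^4e^{5k}.
\]
Altogether at most $|Q|/2$ points are discarded. By \eqref{eq:count}, the final system has at most $k2^{-J}|Q|/16\leq|Q|/16$ points. It remains to replace each selected block by the original block of the same colour that contains it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $Q$ be the set of primes in $(y/2,2y/3]$, so that $|Q|\sim y/(6L)$. Put
\[
\eta=\frac1{2(d+9)},\qquad k=\left\lfloor\frac{\eta L}{\ln L}\right\rfloor,\qquad\rho=2\sigma,\qquad T=\frac{|Q|}{128\rho}.
\]
By \eqref{eq:sigma} we have $T\geq|Q|$ and $\rho^k\geq y^{-d\eta}$. Also $k^{9k}\leq y^{9\eta}$.

Let $V_0=V\setminus E$, with $E$ from Lemma \ref{lem:random}. For each $q\in Q$, split $V_0$ into residue classes modulo $q$. Cut each class into blocks of $k$ elements and at most one smaller block. This gives at most $|V|/k+y$ blocks of colour $q$. That number is at most $T$, because the hypothesis on $V$ and \eqref{eq:sigma} give
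\begin{equation}\label{eq:T}
\rho\left(\frac{|V|}k+y\right)\leq\left(\frac1{2500}+o(1)\right)\frac yL\leq\frac{|Q|}{128}.
\end{equation}
Blocks of different colours $q,q'$ have at most one common point, since $qq'>yL^{2d}$. We have therefore built a $(|Q|,T)$-system on $V_0$.

Now run the random sieve. To make all survival probabilities equal, mark each $i\in V_0$ independently with probability $\pi_i=(\rho-\sigma(i))/(1-\sigma(i))\in[0,1]$. Let $S$ consist of the elements of $V_0$ that are unsifted or marked. If $|U|\leq2k\leq L$, we condition on the set $U'$ of unmarked elements of $U$ and use Lemma \ref{lem:random}:
\[
\PP(U\subset S)=(1+O(L^{-6}))\sum_{U'\subset U}\ \prod_{i\in U\setminus U'}\pi_i\prod_{i\in U'}(1-\pi_i)\sigma(i)=(1+O(L^{-6}))\rho^{|U|}.
\]
So Lemma \ref{lem:restrict} applies with $\delta=L^{-2}$. Fix the residues $x_p$, $z_0<p\leq z_1$, belonging to the outcome that it provides. All but $\delta k|Q|/2=o(|Q|)$ of the unsifted elements of $V_0$ then lie in a set $V'$ carrying a $(16T',T')$-system, where
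\[
T'=\frac{|Q|\rho^{k-1}}{64}\geq y^{1-d\eta-o(1)}\geq k^{9k}.
\]
Apply Lemma \ref{lem:nibble} to this system. A selected block of colour $q$ lies in a single class $b\bmod q$, so the choice $x_q\equiv-f(b)$ sifts all of it.

At most $(1+o(1))|Q|$ elements of $V$ are now unsifted, those in $E$ included. The interval $(2y/3,y]$ contains $(2+o(1))|Q|$ primes, so each of these elements can be sifted by a prime of its own.
\end{proof}

\begin{remark}\label{rem:limits}
The hypothesis $d\geq2$ is needed for the term $\rho y$ in \eqref{eq:T}. When $d=1$, the product $\sigma L$ is unbounded and that inequality fails.

The order $y/\ln\ln y$ is the largest possible for random survivors. Indeed, there are at most $e^y$ choices of residues for the primes in $(y/2,y]$, and each choice sifts a proportion $O(1/L)$ of all integers. If $R\geq2y/\ln\ln y$ integers are drawn independently and uniformly modulo $P(y)$, the probability that some choice sifts all of them is at most $e^yO(1/L)^R=o(1)$. This says nothing rigorous about upper bounds for $j_f(P(y))$.
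\end{remark}

\section{Examples and composite values}

\begin{corollary}\label{cor:cases}
Let $f\in\mathbb Z[x]$ have degree $d\geq2$ and let $y\geq19$.
\begin{itemize}
\item[i)] In all cases
\[
j_f(P(y))\gg y\left(\frac{\ln y}{\ln\ln y}\right)^{M(f)+1}(\ln\ln\ln y)^{M(f)-1}.
\]
\item[ii)] If $f(x)=x^d$ and $\ell=(2,d)$, then
\[
j_f(P(y))\gg y\,\frac{(\ln y)^{\tau(d)+\ell}(\ln\ln\ln y)^\ell}{(\ln\ln y)^{2\ell+1}}.
\]
\item[iii)] If $f$ takes the same value at $d$ distinct rational points, then
\[
j_f(P(y))\gg y\,\frac{(\ln y)^{2d}(\ln\ln\ln y)^d}{(\ln\ln y)^{2d+1}}.
\]
\end{itemize}
\end{corollary}
\begin{proof}
For i), take $c=f(r)$ with $r\in\mathbb Z$ and $f'(r)\neq0$. Then either $\ell=1$ and $h\geq1$, or $\ell\geq2$, and in both cases Theorem \ref{thm:main} gives at least the stated bound. For ii), take $c=1$, so that $\ell+h=\tau(d)=M$. For iii), take $c$ to be the common value. Then $\ell=d$ and $h=0$, and $M=d$ by Lemma \ref{lem:fibres}.
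\end{proof}

For example, the Chebyshev polynomial $4x^3-3x$ takes the same value at $1/7$, $11/14$ and $-13/14$, so our exponent of $\ln y$ is $6$. None of its integer shifts has three distinct rational roots, so the exponent in \eqref{eq:KK} is at most $4$.

For a larger gap, let $d\geq3$ be odd and put
\[
R(X)=\prod_{j=1}^d(X+j\cdot d!),\qquad f(x)=\frac{1+R(2x+1)}2\in\mathbb Z[x].
\]
The polynomial $f-1/2$ has $d$ distinct rational roots, so our exponent is $2d$. On the other hand, let $n\in\mathbb Z$. Since $R$ is monic and $R(X)\equiv X^d\pmod2$, a rational solution of $R(X)=2n-1$ is an odd integer. For distinct odd integers $X,X'$ we have
\begin{equation}\label{eq:odd}
\frac{R(X)-R(X')}{X-X'}\equiv d\equiv1\pmod2.
\end{equation}
Hence $f-n$ has at most one rational root, and the exponent in \eqref{eq:KK} is at most $d$.

In this example $j_f$ is finite. Indeed, $f$ is a non-constant function modulo $2$ by \eqref{eq:odd}, modulo an odd prime $p\leq d$ because $R(X)\equiv X^d$, and modulo $p>d$ because its reduction has degree $d$.

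Finally, we sharpen \cite[Corollary 2]{KK}. That statement allows prime factors of any size, so Theorem \ref{thm:cover} can be replaced by the short translates of \cite{OAI}, which saves one more iterated logarithm. We use Radomskii's version \cite[Lemma 3.1]{Rad}; nothing above depends on it. It states that there is an absolute constant $\eta_0>0$ with the following property. If $y$ is large, $b\in\mathbb Z$, and $\mathcal S$ is a set of at most $\eta_0y$ integers of absolute value at most $e^{3y}$, then for some integer $1\leq t\leq e^y$ every number $b+tP(y)+s$, $s\in\mathcal S$, has a prime factor in $(y^6,\exp(y/\ln^5y)]$.

\begin{corollary}
Let $f$ and $c$ be as in Theorem \ref{thm:main}. For large $X$ there are a positive integer $n\leq X$ and a number
\[
Y\gg\ln X\,\frac{(\ln\ln X)^{\ell+M(f)}}{(\ln\ln\ln X)^\ell}\left(\frac{\ln\ln\ln\ln X}{\ln\ln\ln X}\right)^{M(f)-h}
\]
such that for $1\leq i\leq Y$ the integer $n+f(i)$ has more prime factors than the polynomial $n+f$ has non-constant irreducible factors, both counted with multiplicity.
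\end{corollary}
\begin{proof}
Take $y=\frac13\ln X$, let $z_1$ be given by \eqref{eq:z1}, and put $Y=\lfloor yW(y)/B\rfloor$ with a large constant $B$. Apply Lemma \ref{lem:V} with $m=Y$, and then the random sieve. By Lemma \ref{lem:random}, the expected number of unsifted $i\leq Y$ is at most $2\sigma|V|+|E|\leq\eta_0y$. Fix an outcome with at most this many, and choose $0\leq b<P(y)$ congruent to all the assigned $x_p$.

Apply the quoted lemma to the values of $f$ at the unsifted points. We obtain $n=b+tP(y)\in[e^{y/2},X]$ such that each $n+f(i)$, $i\leq Y$, has a prime factor $p\leq\exp(y/\ln^5y)$.

All complex roots of $n+f$ have modulus $\gg n^{1/d}$. Hence every non-constant factor $G\in\mathbb Z[x]$ of $n+f$ satisfies $|G(i)|\gg n^{1/d}$, and so $|G(i)|>p$. Thus $p$ either divides the content of $n+f$ or is a proper divisor of the value of one of its non-constant irreducible factors. In both cases there is an additional prime factor.
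\end{proof}

\end{document}
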